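\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defe}[thm]{Definition}
\newenvironment{pf}[1]{\par\noindent$\Box$ \textbf{Proof of #1:}\\}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\gc{\mathfrak{g}^{\C}}
\def\dd{\mathfrak{d}}
\def\n{\mathfrak{n}}
\def\z{\mathfrak{z}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\gm{\mathrm{g}}
\def\db{\bar{\partial}}
\def\KKS{\Omega_{\mathrm{KKS}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

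\title{Hyperk\"ahler structures and\\ general affine coadjoint orbits of $L^*$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an invariant hyperk\"ahler structure on the complexification of every affine coadjoint orbit of a simple $L^*$-group of compact type. Only the Hermitian-symmetric case was known. For restricted flag manifolds the metric is strong and complete, and another of its complex structures gives the cotangent space. We then prove that an affine coadjoint orbit of the complex group, semi-simple or not, has a compatible invariant strong hyperk\"ahler structure if and only if its symplectic form is strong. Finally we exhibit a coadjoint orbit with no compatible invariant hyperk\"ahler structure, even weak. Thus the finite-dimensional theorem of Kronheimer, Biquard and Kovalev does not extend to all orbits.
\end{abstract}

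\begin{center}\textbf{R\'esum\'e}\end{center}
Nous munissons la complexifi\'ee de toute orbite coadjointe affine d'un $L^*$-groupe simple de type compact d'une structure hyperk\"ahl\'erienne invariante. Une orbite du groupe complexe admet une structure hyperk\"ahl\'erienne forte, invariante et compatible si et seulement si sa forme symplectique est forte. Certaines orbites n'en admettent aucune, m\^eme faible.

\tableofcontents

\section{Introduction}

The components of the restricted Grassmannian are affine coadjoint orbits of the unitary $L^*$-group $U_2$. In \cite{T1}, A.\,B.~Tumpach realized their cotangent spaces and their complexifications as one hyperk\"ahler quotient of a Banach manifold. Grassmannians are very special orbits, and one would like to know how far this result extends.

In finite dimension there is no restriction. Using Nahm's equations, P.\,B.~Kronheimer \cite{Kr1,Kr2}, O.~Biquard \cite{Biq} and A.\,G.~Kovalev \cite{Kov} proved that every coadjoint orbit of a complex semi-simple group has a hyperk\"ahler structure which is invariant under the compact form and compatible with the Kirillov-Kostant-Souriau form $\KKS$. For Hermitian-symmetric orbits, O.~Biquard and P.~Gauduchon made the metric explicit \cite{BG}.

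In infinite dimension, the closest earlier work is \cite{T2}, where the method of \cite{BG} is extended to all Hermitian-symmetric affine coadjoint orbits of compact type. That method depends on the symmetry, and the case of a general orbit is stated there as an open problem. The later account \cite{T3} also reports infinite-dimensional results only in the Hermitian-symmetric case.

Let $G$ be one of the simple $L^*$-groups $U_2$, $SO_2$, $Sp_2$, and let $G^{\C}$ be its complexification. Their affine orbits are indexed by bounded operators. We obtain three results.
\begin{enumerate}
\item For every orbit $\cO_D$ of $G$, whatever the spectrum of $D$, the complexification $\cO_D^{\C}$ has an invariant hyperk\"ahler structure compatible with $\KKS$ and extending the K\"ahler structure of $\cO_D$. It is strong exactly when $D$ has finite spectrum, which is the case of the restricted flag manifolds. It is then complete, and it is also a hyperk\"ahler structure on the cotangent space $T'\cO_D$ (Theorem \ref{main1}).
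\item An orbit of $G^{\C}$ has a compatible invariant strong hyperk\"ahler structure if and only if $\KKS$ is strong (Theorem \ref{main2}). This includes nilpotent and mixed orbits.
\item Some trace class operator has a $GL_2$-orbit without any compatible invariant hyperk\"ahler structure (Theorem \ref{main3}).
\end{enumerate}
The orbits of \cite{T1,T2} are given by operators $D$ with two eigenvalues. Our metrics are less explicit than the ones found there. We also do not decide, for each non-normal operator whose orbit is only weakly symplectic, whether that orbit is hyperk\"ahler.

The use of Nahm's equations on a half-line is taken from \cite{Kr1,Kr2,Biq,Kov}. Their splitting into a complex and a real equation, and the convexity attached to the real one, are due to S.\,K.~Donaldson \cite{Don}. The finite-dimensional constructions rely on rates of decay at infinity, which are lost when $0$ is not isolated in the spectrum of $\ad D$. We work instead with the weight $1+t$, for which the Laplacian is invertible with no spectral assumption.

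Section \ref{s2} contains the notation and two linear estimates. In Section \ref{s3} we attach a hyperk\"ahler quotient to any solution of Nahm's equations. Section \ref{s4} treats constant solutions and proves the first result. In Section \ref{s5} we show that a strongly symplectic orbit comes from an algebraic operator, and we obtain a suitable solution as a limit of Neumann problems. Section \ref{s6} gives the counterexample.

\section{Background on orbits and on Nahm's equations}\label{s2}

\subsection{Notation}

Let $H$ be a separable infinite-dimensional complex Hilbert space. We write $\|\cdot\|$ for the operator norm on $B(H)$. We write $\cS$ for the space of Hilbert-Schmidt operators, with norm $|\cdot|$ and real scalar product $\langle x,y\rangle=\Re\Tr x^*y$.

In the unitary case put $\dd^{\C}=B(H)$. In the orthogonal and symplectic cases fix an antiunitary operator $j$ with $j^2=\pm1$, and put $x^\dagger=jx^*j^{-1}$ and $\dd^{\C}=\{x\in B(H): x^\dagger=-x\}$. Let $\dd$ be the skew-Hermitian part of $\dd^{\C}$, and let $\g=\dd\cap\cS$. The connected Lie subgroups of $GL(H)\cap(1+\cS)$ with Lie algebras $\g$ and $\gc$ are $G$ and $G^{\C}=G\exp i\g$.

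The continuous derivations of $\gc$ are the maps $\ad A$ with $A\in\dd^{\C}$ (see \cite{dlH}). Up to translation, the affine coadjoint orbits of $G^{\C}$ and of $G$ (see \cite{Nee,T2}) are therefore
$$\cO_A^{\C}=\{\gamma A\gamma^{-1}:\gamma\in G^{\C}\}\quad(A\in\dd^{\C}),\qquad \cO_D=\{\gamma D\gamma^{-1}:\gamma\in G\}\quad(D\in\dd).$$
They carry their homogeneous manifold structures. If $X^\xi$ is the vector field generated by $\xi$, then $\KKS(X^\xi,X^\eta)=\Tr(\xi[z,\eta])$ at the point $z$. A non-degenerate bilinear form is \emph{strong} if it maps each tangent space onto its dual. So $\KKS$ is strong if and only if $\ad A$ has closed range in $\gc$.

\begin{defe}{\rm
A hyperk\"ahler structure on a Hilbert manifold consists of a smooth, possibly weak, Riemannian metric $\gm$ and smooth orthogonal complex structures $I_1$, $I_2$, $I_3=I_1I_2$ on the tangent bundle. They are required to be formally integrable, with closed forms $\omega_j=\gm(I_j\cdot,\cdot)$. On $\cO_A^{\C}$ the structure is \emph{compatible} if $I_1$ is the natural complex structure and $\omega_2+i\omega_3=\KKS$.}
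\end{defe}
Note that $\gm$ is strong if and only if $\omega_2+i\omega_3$ is.

\subsection{Nahm's equations}

A \emph{quadruple} is a map $T=(T_0,T_1,T_2,T_3)$ of class $W^{1,1}_{loc}$ from an interval to skew-Hermitian operators. Nahm's equations are $\mu(T)=0$, where
$$\mu_1=\dot T_1+[T_0,T_1]+[T_2,T_3],$$
and $\mu_2,\mu_3$ are obtained by permuting $1,2,3$ cyclically. With $\alpha=T_0+iT_1$ and $\beta=T_2+iT_3$, one has
\begin{equation}\label{cplx}
\mu_2+i\mu_3=\dot\beta+[\alpha,\beta],\qquad 2i\mu_1=\dot\alpha+\dot\alpha^*+[\alpha,\alpha^*]+[\beta,\beta^*].
\end{equation}
A path $\gamma$ of invertible operators acts by $\gamma\cdot(\alpha,\beta)=(\gamma\alpha\gamma^{-1}-\dot\gamma\gamma^{-1},\gamma\beta\gamma^{-1})$. This conjugates $\mu_2+i\mu_3$, and also $\mu_1$ if $\gamma$ is unitary. A unitary $\gamma$ can always be chosen so as to make $T_0=0$, and we call this the \emph{temporal gauge}.

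Put $\nabla_0=\frac d{dt}+\ad T_0$, $\nabla_j=\ad T_j$, $\nabla u=(\nabla_\nu u)_{0\le\nu\le3}$ and
$$\nabla^*a=-\sum_\nu\nabla_\nu a_\nu,\qquad \Delta=\nabla^*\nabla,\qquad \db_1=\nabla_0+i\nabla_1,\qquad\db_2=\nabla_2+i\nabla_3.$$
Define $\partial_1,\partial_2$ with $-i$ in place of $i$, and put $\db u=(\db_1u,\db_2u)$. We call $u$ harmonic if $\Delta u=0$. One has
\begin{equation}\label{weitz}
\partial_1\db_1+\partial_2\db_2=-\Delta+i\ad\mu_1,\qquad[\db_1,\db_2]=\ad(\mu_2+i\mu_3).
\end{equation}

We identify $a\in\g^4$ with $(p,q)=(a_0+ia_1,a_2+ia_3)$, and set
$$I_0=1,\qquad I_1(p,q)=(ip,iq),\qquad I_2(p,q)=(q^*,-p^*),\qquad I_3=I_1I_2.$$
Direct computation gives, for $\g$-valued $u$ and $j=1,2,3$,
\begin{equation}\label{mom}
d\mu_j(a)=\nabla^*I_ja,\qquad \nabla^*I_j\nabla u=[\mu_j,u],\qquad \db u=\nabla u,\qquad\db(iu)=I_1\nabla u.
\end{equation}
The four expressions $\nabla^*I_\nu a$ are, up to sign, the real and imaginary parts of $\partial_1p+\partial_2q$ and $\db_1q-\db_2p$. A cyclic permutation of $T_1,T_2,T_3$ permutes $I_1,I_2,I_3$ in the same way.

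\subsection{Convexity and the Dirichlet problem}

Given two quadruples $T,T'$, we define the same operators with $T_\nu k-kT'_\nu$ in place of $[T_\nu,k]$. Then $\db\gamma=0$ whenever $T=\gamma\cdot T'$.

\begin{lem}\label{conv}
Let $k$ be of class $W^{2,1}_{loc}$. The following hold in the sense of distributions.
\begin{enumerate}
\item $\|k\|''\ge-\|\Delta k\|$, and $|k|''\ge-|\Delta k|$ if $k$ takes values in $\cS$.
\item If $\db k=0$ and $k$ does not vanish, then $(\log\|k\|)''\ge-\|\mu_1(T)\|-\|\mu_1(T')\|$.
\end{enumerate}
\end{lem}

\begin{pf}{Lemma \ref{conv}}
In temporal gauges, $\ddot k=-\sum_j\nabla_j^2k-\Delta k$. Let $f$ be either norm of $k$, and let $\ell$ be a real norming functional at $k(t)$. The maps $e^{s\nabla_j}$ are isometries, so $s\mapsto\ell(e^{s\nabla_j}k(t))$ is maximal at $0$. Hence $\ell(\nabla_j^2k(t))\le0$. Moreover
$$f(t+\epsilon)+f(t-\epsilon)-2f(t)\ge\ell\big(k(t+\epsilon)+k(t-\epsilon)-2k(t)\big).$$
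The second difference of $k$, divided by $\epsilon^2$, tends to $\ddot k$ in $L^1_{loc}$. This proves (1).

For (2), put $f=\|k\|$ and $m=\|\mu_1(T)\|+\|\mu_1(T')\|$. For real $c$, replacing $T_1$ by $T_1+ic$ does not change $\mu_1$, and it puts $e^{ct}k$ in the kernel of $\db$. By (1) and \eqref{weitz}, $f''+2cf'+c^2f\ge-mf$. So $f''$ is a measure with non-negative singular part. Optimizing in $c$ at almost every point gives (2).
\end{pf}

In particular, if $k$ is harmonic on $[0,L]$ and $\nabla_0k(L)=0$, then its norm is non-increasing.

From now on $w=1+t$, and $L^r_w$ denotes the $L^r$ space on $[0,\infty)$ for the measure $w\,dt$.

\begin{lem}\label{dir}
Let $T$ be a quadruple on $[0,\infty)$, let $\xi\in\cS$ and let $f\in L^1_w(\cS)$. There is a unique $u$ with $\Delta u=f$, $u(0)=\xi$ and $|u(t)|=o(t)$. With $m=|\xi|+\|f\|_{L^1_w}$, it satisfies
$$\sup|u|\le m,\qquad\|\nabla u\|_{L^2_w}\le Cm.$$
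The constant $C$ depends only on a bound for the $\|T_j\|$ on $[0,1]$, and $C=1$ if $\xi=0$.
\end{lem}

\begin{pf}{Lemma \ref{dir}}
The norm of the difference of two solutions is convex, zero at $0$ and $o(t)$. Hence it is zero.

By the Lax-Milgram Theorem there is a solution $u_L$ on $[0,L]$ with $u_L(0)=\xi$ and $u_L(L)=0$. The Green function of $-d^2/dt^2$ on $[0,L]$ is at most $\min(s,t)$, so Lemma \ref{conv} gives $|u_L|\le m$. The equation on $[0,1]$ then gives $|\nabla_0u_L(0)|\le Cm$. Integrating $\frac12(|u_L|^2)''=|\nabla u_L|^2-\langle f,u_L\rangle$ against $w$ yields
$$\int_0^Lw|\nabla u_L|^2=\tfrac12|\xi|^2-\langle\nabla_0u_L(0),\xi\rangle+\int_0^Lw\langle f,u_L\rangle.$$
For $L'>L$, convexity gives $|u_L-u_{L'}|\le2mt/L$. So $u_L$ converges locally uniformly, and in $C^1_{loc}$ by the equation. Fatou's Lemma gives the estimate for the limit.
\end{pf}

The solution with $f=0$ will be denoted by $u_\xi$.

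\section{The hyperk\"ahler quotient attached to a solution of Nahm's equations}\label{s3}

Throughout this Section, $T^0$ is an arbitrary $\dd$-valued $C^1$ solution on $[0,\infty)$.

\subsection{A weak hyperk\"ahler affine space}

Using the operators of $T^0$, define the Banach spaces
\begin{align*}
\cX&=\{u\in W^{2,1}_{loc}(\cS):\ u\text{ bounded},\ \nabla u\in L^2_w,\ \Delta u\in L^1_w\},\\
\cY&=\{a\in W^{1,1}_{loc}(\g^4):\ a\in L^2_w,\ \nabla^*I_\nu a\in L^1_w\text{ for }\nu=0,\dots,3\}.
\end{align*}
Let $\cX_0$ be the space of $\g$-valued $u\in\cX$ with $u(0)=0$. The affine space $\cA=T^0+\cY$ has a flat weak hyperk\"ahler structure, given by $I_1,I_2,I_3$ and $\gm(a,b)=\int\langle a,b\rangle\,dt$. For $a=(p,q)$ and $b=(p',q')$,
\begin{equation}\label{Om}
\Omega(a,b):=(\omega_2+i\omega_3)(a,b)=\int\Tr(qp'-pq')\,dt.
\end{equation}

The product of two elements of $L^2_w$ lies in $L^1_w$. Together with the Leibniz rule, \eqref{weitz} and \eqref{mom}, this has the following consequences.

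First, the maps $T\mapsto\mu(T)\in L^1_w$, $(T,u)\mapsto\Delta u\in L^1_w$ and $(T,u)\mapsto\db u\in\cY$ are continuous polynomials in $T\in\cA$ and in $\gc$-valued $u\in\cX$. Replacing $T^0$ by $T\in\cA$ in the definitions gives the same spaces, with equivalent norms, locally uniformly in $T$. By Lemma \ref{dir}, $\Delta:\cX_0\to L^1_w(\g)$ is an isomorphism for every $T\in\cA$.

Secondly, $\cX$ is a Banach algebra, since $\Delta(uv)=(\Delta u)v+u\Delta v-2\sum\nabla_\nu u\nabla_\nu v$. An element of $\C\oplus\cX$ is invertible as soon as it has a bounded pointwise inverse. The $G^{\C}$-valued invertible elements of $1+\cX$ form a Banach Lie group $\cG^{\C}$, because the exponential and the logarithm act pointwise. Let $\cG$ be its $G$-valued subgroup, and let $\cG_0$, $\cG_0^{\C}$ be the subgroups defined by $\gamma(0)=1$. Holomorphic functional calculus in $\C\oplus\cX$ gives $\cG_0^{\C}=\cG_0\exp i\cX_0$.

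Thirdly, the $\cS$-valued pairs $(p,q)\in L^2_w$ with $\partial_1p+\partial_2q$ and $\db_1q-\db_2p$ in $L^1_w$ form an $\cX$-module. So $\gamma\cdot T=T-(\db\gamma)\gamma^{-1}$ is an $I_1$-holomorphic action of $\cG^{\C}$ on $\cA$. It preserves $\Omega$, and $\cG$ preserves the whole structure. The group $\cG_0^{\C}$ acts freely. Evaluation at $0$ has local sections, obtained by cutting off constants. Hence $\cG^{\C}/\cG_0^{\C}=G^{\C}$ and $\cG/\cG_0=G$.

In the integrations by parts below, the term at infinity pairs a bounded function with a square integrable one. It therefore vanishes along a sequence.

\subsection{Hyperk\"ahler quotient of $\cA$ by $\cG_0$}

Put $\cN=\mu^{-1}(0)\subset\cA$ and $\cM=\cN/\cG_0$. For $T\in\cN$, consider the Hilbert space
$$\cH_T=\{\psi\in L^2_w(\g^4):\ \nabla^*I_\nu\psi=0\text{ for }\nu=0,\dots,3\}.$$
The equations defining $\cH_T$ form a first order linear system, so $\psi$ is determined by $\psi(0)$.

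\begin{thm}\label{quot}
The space $\cM$ is a Hausdorff Hilbert manifold with tangent spaces $\cH_T$. It inherits from $\cA$ a $G$-invariant hyperk\"ahler structure, which admits a Levi-Civita connection.
\end{thm}

\begin{pf}{Theorem \ref{quot}}
Let $T\in\cN$. By \eqref{mom}, $\nabla^*I_\kappa^{-1}I_\nu\nabla=\delta_{\kappa\nu}\Delta$. Hence
$$\Pi_T=1-\sum_\nu I_\nu\nabla\Delta^{-1}\nabla^*I_\nu^{-1}$$
is a continuous projection of $\cY$ onto $\cH_T$. It is smooth in $T$ and commutes with the $I_j$. It corresponds to the topological and $\gm$-orthogonal sum
\begin{equation}\label{split}
\cY=\cH_T\oplus\nabla\cX_0\oplus I_1\nabla\cX_0\oplus I_2\nabla\cX_0\oplus I_3\nabla\cX_0.
\end{equation}
So $\cN$ is a submanifold with tangent space $\cH_T\oplus\nabla\cX_0$. Near $T$, the slice $\Sigma=\{T+a\in\cN:\nabla^*a=0\}$ is a manifold modelled on $\cH_T$, and $\cG_0\times\Sigma\to\cN$ is a local diffeomorphism at $(1,T)$.

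Suppose that $T',T''\in\cA$ satisfy $T''=\gamma\cdot T'$, where $\gamma$ is $G$-valued and $\gamma(0)=1$. Put $c=T''-T'$. For the operators of $T'$,
$$\nabla\gamma=-c\gamma,\qquad\Delta\gamma=-\Big(\nabla^*c+\sum c_\nu^2\Big)\gamma.$$
The first equality gives $|\gamma-1|=O(\sqrt t)$. By Lemma \ref{dir}, $\gamma\in\cG_0$ and $\|\gamma-1\|_{\cX}\le C(\|c\|_{\cY}+\|c\|_{\cY}^2)$, with $C$ locally uniform in $T'$. Therefore a small slice meets each orbit at most once, and the slices are charts of $\cM$.

Two elements of $\cN$ with the same value of $(T_1,T_2,T_3)(0)$ are related by such a $\gamma$. Indeed, one solves for $\gamma$ so as to match their components $T_0$, and then uses uniqueness for the Cauchy problem. So this value is a continuous injection on $\cM$, and $\cM$ is Hausdorff.

Vector fields on $\cM$ are equivariant sections of $\cH$. For two such sections $a,b$, the formula $\Pi_T(d_ab)$ defines a torsion-free connection for which $\gm$ and the $I_j$ are parallel. Hence the $\omega_j$ are closed and the Nijenhuis tensors vanish.
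\end{pf}

\subsection{The stable manifold}

Let $\cN^{\C}=\{T\in\cA:\mu_2=\mu_3=0\}$. We show that all its points are stable.

\begin{prop}\label{KN}
Each $\cG_0^{\C}$-orbit in $\cN^{\C}$ meets $\cN$ in exactly one $\cG_0$-orbit. The set $\cN^{\C}$ is a complex submanifold of $\cA$, and the resulting map $\pi:\cN^{\C}\to\cM$ is an $I_1$-holomorphic submersion with $\pi^*\Omega=\Omega$.
\end{prop}

\begin{pf}{Proposition \ref{KN}}
Let $T\in\cN^{\C}$ and $f=\mu_1(T)$. Consider the smooth vector field $Z=I_1\nabla u$ on $\cA$, where $u=\Delta^{-1}f\in\cX_0$ and the operators are those of the current point. Let $T_\theta$ be its integral curve from $T$. Since $Z$ is the infinitesimal action of $-iu$, solving $\partial_\theta\gamma=-iu_\theta\gamma$ shows that $T_\theta$ stays in the $\cG_0^{\C}$-orbit of $T$. By \eqref{mom}, $d\mu_1(Z)=-f$, so $\mu_1(T_\theta)=(1-\theta)f$.

By Lemma \ref{dir}, $\sup|u|$ and $\|Z\|_{L^2_w}$ are at most $\|f\|_{L^1_w}$. For $\theta\le1$, it follows that $T_\theta-T^0$ stays bounded in $L^2_w$. Each $\nabla^*I_\nu Z$ is one of $\pm f$, $\pm[\mu_j(T_\theta),u]$, so it stays bounded in $L^1_w$. Hence $Z$ stays bounded in $\cY$. The curve therefore exists up to $\theta=1$, where it reaches $\cN$.

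Uniqueness follows from F.~Kirwan's argument \cite{Kir}, also used in \cite{T1}. Suppose that $T$ and $e^{iu}\cdot T$ lie in $\cN$, with $u\in\cX_0$. The function $s\mapsto\int\langle\mu_1(e^{isu}\cdot T),u\rangle$ vanishes at $0$ and at $1$, and its derivative is $\int|\nabla u|^2$. So $u=0$.

By \eqref{split}, $\mu_2+i\mu_3$ is a split submersion at the points of $\cN$. By equivariance it is one at all points of $\cN^{\C}$. Again by \eqref{split}, $\cG_0^{\C}\times\Sigma\to\cN^{\C}$ is a local diffeomorphism at $(1,T)$, and $d\pi_T=\Pi_T$. The remaining claims follow at $T\in\cN$, and everywhere by invariance.
\end{pf}

\subsection{Identification with a complex orbit}

By Proposition \ref{KN}, $G^{\C}$ acts holomorphically on $(\cM,I_1)$. The vector generated by $\xi\in\gc$ is $X^\xi=-\db u_\xi\in\cH_T$. The map $\Phi([T])=\beta(0)$ is holomorphic and equivariant. Integration by parts in \eqref{Om} gives
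\begin{equation}\label{kks}
\Omega(X^\xi,X^\eta)=\Tr(\xi[\beta(0),\eta]).
\end{equation}

\begin{prop}\label{crit}
Put $A=\beta^0(0)$. Assume the following at $T^0$.
\begin{itemize}
\item[(a)] The map $\xi\mapsto\db u_\xi$ sends $\gc$ onto $\cH_{T^0}$.
\item[(b)] If $z\in\cS$ commutes with $A$, the solution of $\db_1z(t)=0$, $z(0)=z$, is bounded.
\end{itemize}
Then the $G^{\C}$-orbit of $[T^0]$ is open, and $\Phi$ maps it biholomorphically onto $\cO_A^{\C}$. This gives a $G$-invariant compatible hyperk\"ahler structure on $\cO_A^{\C}$. If $A$ is annihilated by a polynomial with simple roots, the metric is complete.
\end{prop}

\begin{pf}{Proposition \ref{crit}}
By (a), the orbit map is a submersion. Let $\gamma\in G^{\C}$ commute with $A$, and extend it by $\db_1\gamma=0$. Then $\db_2\gamma=0$ and $\Delta\gamma=0$ by \eqref{weitz}. By (b) and Lemma \ref{dir}, $\gamma^{\pm1}-1\in\cX$. So the extension belongs to $\cG^{\C}$ and fixes $T^0$. Thus $[T^0]$ and $A$ have the same stabilizer, and \eqref{kks} gives compatibility.

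For completeness, put $r=1+\sum_j\|T_j(0)\|$. In the temporal gauge, Nahm's equations give $\|T_j\|\le Cr$ on an interval $[0,c/r]$. The linear system satisfied by $\psi\in\cH_T$ then gives $|\psi(0)|\le Cr^{1/2}\gm(\psi,\psi)^{1/2}$. So $r^{1/2}$ is Lipschitz, and $\Phi$ is Lipschitz on balls. A Cauchy sequence therefore gives points $z_n\in\cO_A^{\C}$ which converge in $A+\gc$ to some $z$.

Let $e_1,\dots,e_m$ be the Lagrange polynomials of the roots. Put $\gamma_n=\sum_ie_i(z_n)e_i(z)$. Then $z_n\gamma_n=\gamma_nz$ and $|\gamma_n-1|\to0$. In the orthogonal and symplectic cases $\gamma_n^\dagger\gamma_n$ commutes with $z$, and we replace $\gamma_n$ by $\gamma_n(\gamma_n^\dagger\gamma_n)^{-1/2}$. In all cases $\gamma_n\to1$ in $G^{\C}$. So $z\in\cO_A^{\C}$, and $z_n\to z$ in the manifold topology.
\end{pf}

\section{Hyperk\"ahler structures on the complexification and on the cotangent space of an orbit of compact type}\label{s4}

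\subsection{Constant solutions}

Take $T^0=(0,\tau_1,\tau_2,\tau_3)$, where the $\tau_j\in\dd$ commute.

\begin{lem}\label{tail}
Let $\mathcal B\subset\cN^{\C}$ be stable under the translations $T\mapsto T(\cdot+r)$, $r>0$. If $\cG^{\C}\cdot T^0$ contains a neighborhood of $T^0$ in $\mathcal B$, then it contains $\mathcal B$.
\end{lem}

\begin{pf}{Lemma \ref{tail}}
For $T\in\mathcal B$, the translate $T(\cdot+r)$ tends to $T^0$ in $\cA$ as $r\to\infty$. So $T=\gamma\cdot T^0$ on some interval $[r,\infty)$. Extend $\gamma$ to $[0,r]$ by solving $\dot\gamma=\gamma\alpha^0-\alpha\gamma$. Then $\gamma\in\cG^{\C}$. Both $\beta$ and $\gamma\beta^0\gamma^{-1}$ solve $\dot\beta=-[\alpha,\beta]$, so $T=\gamma\cdot T^0$ everywhere.
\end{pf}

\begin{prop}\label{normal}
Put $A=\tau_2+i\tau_3$. Assume that $|[\tau_1,x]|\le C|[A,x]|$ for all $x\in\cS$, as happens when $\tau_1=0$. Then (a) and (b) hold, and $\Phi:\cM\to\cO_A^{\C}$ is a biholomorphism.
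\end{prop}

\begin{pf}{Proposition \ref{normal}}
Let $R=(-\sum_j(\ad\tau_j)^2)^{1/2}$, acting on $\gc$. The normal operator $\ad A$ commutes with $R$, and $|[A,x]|$ is comparable to $|Rx|$. So $\ad A$ and $R$ have the same kernel and the same range.

An element $\psi=(p,q)$ of $\cH_{T^0}$ satisfies $\ddot\psi=R^2\psi$. Being square integrable, it equals $e^{-tR}\psi(0)$ with $\psi(0)\perp\Ker R$. By the spectral theorem,
\begin{equation}\label{spec}
\int_0^\infty t|\psi|^2dt=\tfrac14|R^{-1}\psi(0)|^2.
\end{equation}
Hence $q(0)=[A,\xi]$ for some $\xi\in\gc$. Since $u_\xi=e^{-tR}\xi$, one has $\psi-\db u_\xi=(p',0)$. This lies in $\cH_{T^0}$, so $[A,p']=0$, and therefore $p'=0$. This proves (a).

An element of $\cS$ which commutes with $A$ commutes with $\tau_1$, and this gives (b). By Proposition \ref{crit} and Lemma \ref{tail}, $\cN^{\C}$ is a single $\cG^{\C}$-orbit.
\end{pf}

\subsection{Identification of $\cM_D$ with $\cO_D^{\C}$ and with a cotangent space}

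Let $D\in\dd$, and let $\cM_D$ be the quotient attached to $T^0=(0,D,0,0)$. Let $\n_\pm\subset\gc$ be the spectral subspaces of the self-adjoint operator $\Lambda=\ad(iD)$ for $(0,\infty)$ and $(-\infty,0)$. We give $\Lambda\n_\pm$ the Hilbert topology of $\n_\pm$. Let $P$ be the stabilizer of $[T^0]$ in $G^{\C}$. Since $u_\xi=e^{-t|\Lambda|}\xi$, its Lie algebra is $\Ker\Lambda\oplus\n_+$.

\begin{thm}\label{main1}
For every $D\in\dd$, the hyperk\"ahler manifold $\cM_D$ has the following properties.
\begin{enumerate}
\item The map $[T]\mapsto T_1(0)+iT_2(0)$ is a $G$-equivariant isomorphism from $(\cM_D,I_3,\omega_1+i\omega_2)$ onto $(\cO_D^{\C},\KKS)$.
\item The subset $\cO_D$ is the $I_1$-complex submanifold $G^{\C}/P$. The induced K\"ahler form is $\KKS$, and the induced metric at $D$ is $\gm(X^\xi,X^\xi)=\langle|\Lambda|\xi,\xi\rangle$ for $\xi\in\g$.
\item $(\cM_D,I_1)$ is the vector bundle $G^{\C}\times_P\Lambda\n_+$ over $\cO_D$. Its natural injection into $T'\cO_D=G^{\C}\times_P\n_+$ pulls the canonical symplectic form back to $\omega_2+i\omega_3$.
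\item The metric is strong if and only if $D$ has finite spectrum. In that case it is complete and $(\cM_D,I_1)=T'\cO_D$.
\end{enumerate}
\end{thm}

\begin{pf}{Theorem \ref{main1}}
Point (1) is Proposition \ref{normal} for the permuted triple $(T_3,T_1,T_2)$.

At $T^0$ one has $\db_1=\frac d{dt}+\Lambda$, $\partial_1=\frac d{dt}-\Lambda$ and $\db_2=\partial_2=0$. So the conditions on $p$ and on $q$ in the definition of $\cY$ are independent, and $\cN^{\C}$ projects onto the affine space $\mathcal B=\{T\in\cA:\beta=0\}$.

Let $p$ be tangent to $\mathcal B$, and put $u=-\Delta^{-1}\partial_1p$. Then $p-\db_1u$ is killed by $\partial_1$. By the computation in \eqref{spec}, it equals $2\Lambda e^{t\Lambda}\xi=\db_1u_\xi$ for a unique $\xi\in\n_-$, which depends continuously on $p$. So the orbit map $\cG^{\C}\to\mathcal B$ is a split submersion. It is onto by Lemma \ref{tail}.

The fiber of $\cN^{\C}$ over $\alpha^0$ is $\{e^{-t\Lambda}y:y\in\Lambda\n_+\}$. Evaluation at $0$ identifies the stabilizer of $T^0$ in $\cG^{\C}$ with $P$. Local sections of $\cG^{\C}\to\mathcal B$ now show that $\cN^{\C}=\cG^{\C}\times_P\Lambda\n_+$. By Proposition \ref{KN}, $\cM_D=G^{\C}\times_P\Lambda\n_+$.

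The form $\vartheta(p,q)=-\int\Tr(\beta p)$ is $\cG^{\C}$-invariant and satisfies $\Omega=-d\vartheta$. At the point $y$ of the fiber above, it vanishes along the fiber. On the vector generated by $u\in\cX$ it takes the value $-\Tr(y\,u(0))$. So it is the Liouville form for the pairing $-\Tr$, under which $\n_+$ is the annihilator of the Lie algebra of $P$.

A point of the zero section $G^{\C}/P$ is, in the temporal gauge, a constant solution $(0,D',0,0)$. There $X^\xi$ depends only on the component $\xi_-$ of $\xi$ in the negative subspace of $\ad(iD')$. The element $\xi_--\xi_-^*$ of $\g$ has the same component. So the $G$-orbits in the connected manifold $G^{\C}/P$ are open, and $G$ is transitive on it. By (1), the zero section is $\cO_D$. For $\xi,\eta\in\g$, integration by parts at $T^0$ gives $\omega_1(X^\xi,X^\eta)=\Tr(\xi[D,\eta])$ and the stated metric. This proves (2) and (3).

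By (1), the metric is strong if and only if $\Lambda$ has closed range. This is clear if $D$ has finite spectrum. The converse follows from Proposition \ref{alg} below, whose proof is independent of this Section. When the spectrum is finite, $\Lambda\n_+=\n_+$, and completeness follows from Proposition \ref{crit}.
\end{pf}

\subsection{The K\"ahler potential of $\cO_D^{\C}$}

As in \cite{T1}, we put $d^{c_3}K=-dK\circ I_3$. The argument below is the one of \cite{HKLR}.

\begin{prop}\label{pot}
The function $K=\frac12\int_0^\infty|\beta|^2dt$ on $\cM_D$ satisfies $dd^{c_3}K=\omega_3$.
\end{prop}

\begin{pf}{Proposition \ref{pot}}
The circle acts on $\cM_D$ by $\beta\mapsto e^{i\theta}\beta$. Its generator $Z$ satisfies $i_Z\omega_1=-dK$ and $L_Z\omega_2=-\omega_3$. Hence $d^{c_3}K=\omega_1(Z,I_3\cdot)=-i_Z\omega_2$, and $dd^{c_3}K=\omega_3$.
\end{pf}

\section{Hyperk\"ahler structures on strongly symplectic orbits}\label{s5}

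\subsection{Derivations with closed range}

For derivations acting on $B(H)$, the next statement is part of a theorem of C.~Apostol \cite{Apo}. For self-adjoint operators and the Hilbert-Schmidt class, see \cite{ALR}. We need it for the three algebras $\gc$, so we give a proof. The numbers $d_n$ used at the end are those of \cite{Hal}.

\begin{prop}\label{alg}
If $A\in\dd^{\C}$ and $\ad A$ has closed range in $\gc$, then $A$ is annihilated by a non-zero polynomial.
\end{prop}

\begin{pf}{Proposition \ref{alg}}
Let $\sigma$ be the spectrum of $A$. Let $\cR$ be the algebra of rational functions without poles in $\sigma$, with the seminorm $\|f\|=\|f(A)\|$.

An element $F=\sum f_i(\lambda)g_i(\kappa)$ of $\cR\otimes\cR$ acts on $\cS$ by $y\mapsto\sum f_i(A)yg_i(A)$. Let $\|F\|$ be the norm of this operator. If $\phi$ is a linear form on $\cR$ of norm at most $1$, then
\begin{equation}\label{slice}
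\Big\|\sum\phi(g_i)f_i\Big\|\le\|F\|.
\end{equation}
Indeed, when $\phi(g)$ is a matrix coefficient of $g(A)$, this follows by taking $y$ of rank one. The bipolar theorem on the span of the $g_i(A)$ gives the general case.

\emph{Step 1: two inequalities.} Put
$$F_{f,g}=\frac{(f(\lambda)-f(\kappa))(g(\lambda)-g(\kappa))}{\lambda-\kappa}.$$
Each $x\in\gc$ is within $c\,|[A,x]|$ of an element commuting with $A$. Hence
\begin{equation}\label{lip}
|[f(A),x]|\le2c\,\|f\|\,|[A,x]|\qquad(x\in\gc).
\end{equation}
For $y\in\cS$, let $x=\frac{g(\lambda)-g(\kappa)}{\lambda-\kappa}\,y$. Then $[A,x]=[g(A),y]$ and $F_{f,g}\,y=[f(A),x]$. In the unitary case we obtain, for all $f,g\in\cR$,
\begin{align}
\|(\lambda+\kappa)F_{f,g}\|&\le C\|f\|\,\|g\|,\label{F1}\\
\|F_{f,g}\|&\le C\|f\|\,\|g\|.\label{F2}
\end{align}

In the two other cases, $\cS$ is the orthogonal sum of $\gc$ and $\mathfrak p=\{x:x^\dagger=x\}$. The operator $\ad A$ preserves both summands, and $\lambda+\kappa$ exchanges them. Applying \eqref{lip} to the $\gc$-component of $x$, and to $\lambda+\kappa$ times its $\mathfrak p$-component, proves \eqref{F1}. The divided difference of an odd polynomial preserves the summands, and that of an even polynomial exchanges them. Since $F_{f,g}=F_{g,f}$, inequality \eqref{F2} holds whenever one of the polynomials $f,g$ is odd and the other is even.

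\emph{Step 2: $\sigma$ has no non-zero accumulation point.} Otherwise let $\lambda_0\ne0$ be an accumulation point of maximal modulus. Put $\zeta=\lambda-\lambda_0$ and
$$e_n=\inf\{\|\zeta^nu\|:u\in\cR,\ u(\lambda_0)=1\},$$
so that $e_0\ge1$. Let $n\ge1$. By the Hahn-Banach Theorem there is $\phi$ of norm at most $1$ with $\phi(\zeta^{n-1}u)=e_{n-1}u(\lambda_0)$ for all $u\in\cR$. It depends only on the $(n-1)$-jet at $\lambda_0$.

Let $f=\zeta^nu$ and $g\in\zeta^n\cR$. For $\lambda\neq\lambda_0$, the function $\kappa\mapsto(\lambda+\kappa)F_{f,g}$ has the same $(n-1)$-jet at $\lambda_0$ as $f(\lambda)g(\lambda)\frac{\lambda+\kappa}{\lambda-\kappa}$. Expanding in powers of $\kappa-\lambda_0$, one finds that $\phi$ sends $\frac{\lambda+\kappa}{\lambda-\kappa}$ to $r(\lambda)/\zeta^n$. Here $r$ is a polynomial with $r(\lambda_0)=2\lambda_0e_{n-1}$. So \eqref{slice} and \eqref{F1} give
$$\|urg\|\le C\|f\|\,\|g\|\qquad(g\in\zeta^n\cR).$$
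Iterating, $\|(ur)^k\zeta^n\|\le(C\|f\|)^k\|\zeta^n\|$. Hence $|ur|\le C\|f\|$ on $\sigma\setminus\{\lambda_0\}$, and at $\lambda_0$ by continuity. This proves $2|\lambda_0|e_{n-1}\le Ce_n$. Therefore $\liminf e_n^{1/n}>0$.

Now take a small $\epsilon>0$ with $(1+\epsilon)\lambda_0\notin\sigma$. The function $\epsilon\lambda_0\zeta/((1+\epsilon)\lambda_0-\lambda)$ has derivative $1$ at $\lambda_0$. Its modulus is at most $3\epsilon|\lambda_0|$ on the disc $|\lambda|\le(1+\epsilon/2)|\lambda_0|$. Only finitely many points $\lambda_i$ of $\sigma$ lie outside this disc. Multiply the function by $\prod_i(1-(\lambda/\lambda_i)^N)$ with $N$ large, and normalize. We get $\rho\in\cR$ with $\rho(\lambda_0)=0$, $\rho'(\lambda_0)=1$ and $\sup_\sigma|\rho|\le4\epsilon|\lambda_0|$. Since $e_n\le\|\rho^n\|$, the spectral radius formula gives $e_n^{1/n}\to0$, a contradiction.

\emph{Step 3.} Let $d_n$ be the least norm of a monic polynomial of degree $n$, attained at $p_n$. In the orthogonal and symplectic cases $\|p(-A)\|=\|p(A)\|$, so we may take $p_n$ with the parity of $n$. Choose $\phi_n$ of norm at most $1$ which kills the polynomials of degree less than $n$ and has $\phi_n(\lambda^n)=d_n$.

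The polynomial $F_{p_n,p_{n+1}}$ has total degree $2n$, and its coefficient of $\lambda^{n+1}\kappa^{n-1}$ is $1$. Applying $\phi_{n+1}\otimes\phi_{n-1}$ and using \eqref{F2}, we get
$$d_{n+1}d_{n-1}\le Cd_nd_{n+1}.$$
If no $d_n$ vanishes, then $d_n\ge C^{-n}$. But by Step 2, only finitely many $\lambda_i\in\sigma$ have modulus greater than a given $\epsilon$. The powers of $\lambda^N\prod_i(\lambda-\lambda_i)$, with $N$ large, show that $\liminf d_n^{1/n}\le\epsilon$. So some $d_n$ vanishes.
\end{pf}

\subsection{The solution attached to an algebraic operator}

\begin{prop}\label{neu}
Let $A\in\dd^{\C}$. For each $L>0$ there is a $\dd$-valued solution $T^L$ of Nahm's equations on $[0,L]$ with $\beta^L(0)=A$ and $T_1^L(L)=0$. If $A$ is algebraic, these solutions can be chosen so as to converge in $C^1_{loc}$, for the operator norm, to a solution $T^0$ on $[0,\infty)$.
\end{prop}

\begin{pf}{Proposition \ref{neu}}
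For a $C^2$ path $h$ of positive invertible operators and $s\in[0,1]$, put $\gamma=h^{1/2}$ and $T=\gamma\cdot(0,\sqrt sA)$. By \eqref{cplx}, $2iT_1=-\gamma^{-1}\dot h\gamma^{-1}$, and
$$\Psi_s(h):=\tfrac d{dt}(h^{-1}\dot h)-s[A,h^{-1}A^*h]=-2i\gamma^{-1}\mu_1(T)\gamma.$$
In particular $h\Psi_s(h)$ is self-adjoint. We solve
\begin{equation}\label{N}
\Psi_s(h)=0,\qquad h(0)=1,\qquad\dot h(L)=0
\end{equation}
by continuity in $s$, starting from $h=1$ at $s=0$.

At a solution, the derivative of $\Psi_s$ in the direction $\gamma v\gamma$ is $-\gamma^{-1}(\Delta v)\gamma$, by \eqref{mom}. The boundary conditions become $v(0)=0$ and $\nabla_0v(L)=0$. Under these conditions Lemma \ref{conv} gives $\sup\|v\|\le L^2\sup\|\Delta v\|$, for any quadruple. Scaling the $T_j$ to $0$ then shows that $\Delta$ is an isomorphism from this subspace of $C^2$ onto $C^0$. So the implicit function theorem applies.

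Along the resulting branch, $\beta$ is harmonic because $\db\beta=0$, and $\nabla_0\beta(L)=0$. Hence $b=\gamma A\gamma^{-1}$ satisfies $\|b\|\le\|A\|$. Writing $\partial_sh=\gamma v\gamma$, one has $-\Delta v=[b,b^*]$, so $\|v\|\le2L^2\|A\|^2$. Thus $h^{\pm1}$ is bounded and Lipschitz in $s$ for the uniform norm. Integrating \eqref{N} from $L$ turns uniform convergence into $C^2$ convergence. So the branch reaches $s=1$. Call its end point $h_L$, and let $T^L$ be the corresponding quadruple.

If $h'$ is another solution, Lemma \ref{conv} shows that $h'^{1/2}h_L^{-1/2}$ and its inverse have norm at most $1$. So $h'=h_L$. In the orthogonal and symplectic cases, $(h_L^\dagger)^{-1}$ is a solution. Hence $\gamma^\dagger=\gamma^{-1}$, and $T^L$ is $\dd$-valued.

Now let $A$ be algebraic. Choose an invertible $W$ such that the generalized eigenspaces of $WAW^{-1}$ are orthogonal. Write $WAW^{-1}=S+N$, with $S$ scalar on each of them and $N$ nilpotent. Let $E$ be the self-adjoint operator equal to $k$ on $\Ker N^k\ominus\Ker N^{k-1}$. It commutes with $S$, and $w^ENw^{-E}=O(w^{-1})$. The quadruple $T'=(w^EW)\cdot(0,A)$ has $\alpha'=-E/w$ and $\beta'=S+w^ENw^{-E}$. By \eqref{cplx}, $\|\mu_1(T')\|\le Cw^{-2}$.

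Apply Lemma \ref{conv} to $k=h_L^{1/2}W^{-1}w^{-E}$, which carries $T'$ to $T^L$. It gives $(\log\|k\|)''\ge-Cw^{-2}$. At $L$ one has $\nabla_0k=ikT_1'$, so the derivative of $\log\|k\|$ there is at most $C/(1+L)$. Therefore $\log\|k\|\le C+C\log w$, and the same holds for $k^{-1}$. We obtain
$$\|h_L(t)^{\pm1}\|\le Cw^C,$$
with $C$ independent of $L$.

For $L'>L$, the functions $\log\|(h_{L'}^{1/2}h_L^{-1/2})^{\pm1}\|$ are convex on $[0,L]$. They vanish at $0$ and are $O(\log L)$ at $L$. So they are at most $Ct\log L/L$ for large $L$, and $h_L$ converges locally uniformly.

By \eqref{N}, the derivative of $\varphi_L=h_L^{-1}\dot h_L$ converges locally uniformly too. Moreover
$$h_L(1)-1=\Big(\int_0^1h_L\Big)\varphi_L(0)+\int_0^1h_L(t)\int_0^t\dot\varphi_L,$$
and $\int_0^1h_L$ is uniformly positive. So $\varphi_L(0)$ converges. Thus $h_L$ converges in $C^2_{loc}$, and $T^L$ converges in $C^1_{loc}$.
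\end{pf}

\subsection{Characterization of the strongly hyperk\"ahler orbits}

\begin{thm}\label{main2}
For $A\in\dd^{\C}$, the following are equivalent.
\begin{enumerate}
\item The form $\KKS$ on $\cO_A^{\C}$ is strong, that is, $\ad A$ has closed range in $\gc$.
\item The orbit $\cO_A^{\C}$ has a $G$-invariant compatible strong hyperk\"ahler structure.
\end{enumerate}
If these hold and $A$ is similar to a normal operator, the metric can be taken complete.
\end{thm}

Condition (1) holds, for example, when $A$ is similar to a direct sum of Jordan blocks of finitely many kinds, with arbitrary multiplicities.

\begin{pf}{Theorem \ref{main2}}
Clearly (2) implies (1). Assume (1), and take $T^L\to T^0$ from Propositions \ref{alg} and \ref{neu}. It is enough to check (a) and (b) of Proposition \ref{crit}. Put $\z=\Ker\ad A\subset\gc$. The constants below do not depend on $L\ge1$.

\emph{Condition (b).} Let $z\in\cS$ commute with $A$. Extend it to $z^L$ by $\db_1z^L=0$, for the operators of $T^L$. Then $\db z^L=0$, so $z^L$ is harmonic. Also $\nabla_0z^L(L)=0$, because $T_1^L(L)=0$. Hence $|z^L|\le|z|$, and (b) follows in the limit. In particular $\db u_z=0$ for $z\in\z$.

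\emph{The space $V=\{\db u_\xi:\xi\in\gc\}$ is stable under $I_2$.} Fix $\xi$. For $T^L$, let $u^L$ be the harmonic function with $u^L(0)=\xi$ and $\nabla_0u^L(L)=0$. Then $|u^L|\le|\xi|$, so $|\nabla u^L(0)|\le C|\xi|$. Since $\db_1u^L(L)=0$, integration by parts gives
$$\int_0^L|\db u^L|^2=-\langle\db_1u^L(0),\xi\rangle\le C|\xi|^2.$$

Put $(p,q)=I_2\db u^L$. It satisfies $\db_1q=\db_2p$, $\partial_1p+\partial_2q=0$ and $q(L)=0$. For $z\in\z$, the derivative of $\Tr(z^Lq)$ is $\Tr(z^L[\beta,p])=0$. So $\Tr(z\,q(0))=0$ for all $z\in\z$. By (1), $q(0)=[A,\eta_L]$ for some $\eta_L\in\gc$ with $|\eta_L|\le C|\xi|$.

Let $v^L$ solve $\db_1v^L=p$ with $v^L(0)=\eta_L$. Then $\db v^L=(p,q)$, and $v^L$ is harmonic. Integrating by parts and using $T_1^L(L)=0$, we find
$$\int_0^L|\nabla v^L|^2=\int_0^L|\db v^L|^2+\langle i[T_1^L(0),\eta_L],\eta_L\rangle\le C|\xi|^2.$$
Hence $|v^L(t)|\le C|\xi|(1+\sqrt t)$.

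The Cauchy data of $u^L$ and $v^L$ at $0$ are bounded, and the coefficients of their linear equations converge in norm. So, along a subsequence, these functions and their derivatives converge weakly at each point to harmonic functions for $T^0$. Both limits are $o(t)$. By Lemma \ref{dir}, they are $u_\xi$ and $u_\eta$ for some $\eta\in\gc$. Therefore $I_2\db u_\xi=\db u_\eta$.

\emph{Condition (a).} The linear system on $[0,1]$ gives $|\psi(0)|\le C\|\psi\|_{L^2}$ for $\psi\in\cH_{T^0}$. With (1) and Lemma \ref{dir}, this yields
$$\|\db u_\xi\|_{L^2_w}\le C\,\mathrm{dist}(\xi,\z)\le C'|[A,\xi]|\le C''\|\db u_\xi\|_{L^2}.$$
So $V$ is complete for $\gm$, and $\cH_{T^0}=V\oplus V^\perp$. If $\psi=(p,q)\in V^\perp$, then $0=\gm(\psi,\db u_\xi)=-\langle p(0),\xi\rangle$ for all $\xi$, so $p(0)=0$. Since $I_2\psi\in V^\perp$, also $q(0)=0$. Hence $\psi=0$, and (a) holds.

Proposition \ref{crit} now gives the structure, which is strong because $\KKS$ is. An algebraic operator similar to a normal one has a minimal polynomial with simple roots, and this gives the last assertion.
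\end{pf}

\section{A coadjoint orbit without invariant hyperk\"ahler structure}\label{s6}

Proposition \ref{normal} covers all normal operators, and Theorem \ref{main2} covers all strongly symplectic orbits. We now show that some hypothesis is needed, even for a weak metric and an inner derivation.

Let $J_N=\sum_{n=1}^{N-1}E_{n+1,n}$ be the nilpotent Jordan block on $\C^N$, written in matrix units. Take $H=\bigoplus_{N\ge2}\C^N$ and $G=U_2$.

\begin{thm}\label{main3}
The orbit $\cO_A^{\C}$ of the trace class operator $A=\bigoplus_N2^{-N}J_N$ has no $G$-invariant compatible hyperk\"ahler structure.
\end{thm}

\begin{pf}{Theorem \ref{main3}}
Suppose that it has one, and put $\delta=\ad A$. At the point $A$, write $\gm(X^\xi,X^\eta)=\langle Q\xi,\eta\rangle$, where $Q\ge0$ is a bounded complex linear operator on $\cS$.

On the tangent space $\cS/\Ker\delta$, the linear forms $\gm(\cdot,X^\eta)$ and $\omega_2(\cdot,X^\eta)$ have norms $|Q\eta|$ and $|\delta\eta|$. They differ by the bounded automorphism $I_2$. So $c^2\delta^*\delta\le Q^2\le C^2\delta^*\delta$ for some $c,C>0$. Since the square root is operator monotone,
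\begin{equation}\label{heinz}
c\,(\delta^*\delta)^{1/2}\le Q\le C\,(\delta^*\delta)^{1/2}.
\end{equation}

Fix $N$, and put $\epsilon=2^{-N}$ and $J=J_N$. The block $\mathfrak{gl}(N)\subset\cS$ is stable under $\delta$ and $\delta^*$, and $\|\delta\|\le2\epsilon$ on it. Since $\omega_1$ is closed and $G$-invariant, $\omega_1(X^\xi,X^\eta)$ is a $2$-cocycle on $\mathfrak u(N)$. As $H^2(\mathfrak u(N))=0$, it equals $\Tr(\Theta[\xi,\eta])$ for some $\Theta\in\mathfrak u(N)$. By \eqref{heinz}, $\|\ad\Theta\|\le2C\epsilon$. After subtracting a scalar, $\|\Theta\|\le C\epsilon$.

Write $J=\xi+i\eta$ with $\xi,\eta\in\mathfrak u(N)$. The operator $2i[\xi,\eta]=[J,J^*]=E_{NN}-E_{11}$ has trace norm $2$. Moreover $QJ=0$, because $J$ commutes with $A$. Therefore
\begin{equation}\label{up}
\langle QJ^*,J^*\rangle=\langle QJ^*,J^*\rangle-\langle QJ,J\rangle=4\,\omega_1(X^\xi,X^\eta)\le4C\epsilon.
\end{equation}

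On the other hand, for $x=\sum_{n=1}^{N-1}f_nE_{n,n+1}$ and $f_0=f_N=0$, one has
$$[J,x]=\sum_{n=1}^N(f_{n-1}-f_n)E_{nn}.$$
So $\delta^*\delta$ preserves this diagonal, and acts on it as $\epsilon^2$ times the discrete Dirichlet Laplacian. Put $\theta_k=\pi k/2N$ for $0<k<N$. The unit eigenvectors of this Laplacian are $(\sqrt{2/N}\sin2n\theta_k)_n$, with eigenvalues $4\sin^2\theta_k$. The element $J^*$ corresponds to $f_n=1$ for $0<n<N$. Its coefficients are $\sqrt{2/N}\cot\theta_k$ for odd $k$, and $0$ for even $k$. By \eqref{heinz},
$$\langle QJ^*,J^*\rangle\ge c\,\epsilon\,\frac4N\sum_{k\text{ odd}}\frac{\cos^2\theta_k}{\sin\theta_k}\ge c'\epsilon\log N,$$
where $c'>0$ does not depend on $N$. For large $N$ this contradicts \eqref{up}.
\end{pf}

\end{document}
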